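\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{/\mspace{-6.0mu}/}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cT}{\mathcal T}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Integration on GIT quotients by way of opposite flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a connected reductive group $G$, with maximal torus $T$
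and Weyl group $W$, acts linearly on a projective scheme $X$ over a
field, and that $T$ has no strictly semi-stable points. Building on a
symplectic theorem of Martin, Maddock showed that the degree of a
zero-cycle on $X\dd G$ is $1/|W|$ times the integral of
$\ctop(\fg/\ft)$ over any lift of the cycle to $X\dd T$. We give a
short algebraic proof which makes no distinction between root systems,
between characteristics, or between smooth and singular $X$. It moves
the integral from the closure of one orbit to $G/B\times G/B^-$, where
it becomes the Euler characteristic of a flag variety.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{A brief history}
A geometric invariant theory (GIT) quotient $X\dd G$ can often be
understood through the quotient $X\dd T$ by a maximal torus.
Ellingsrud and Str\o mme \cite{ES} used this principle to compute Chow
rings of quotients of projective space, and Brion \cite{Br91} developed
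it for the equivariant cohomology of smooth complex projective
varieties. Martin \cite[Thm.~B]{Mar} found its numerical form: if a
class $\sigma$ on a symplectic quotient by a compact connected group
lifts to a class $\tilde\sigma$ on the quotient by a maximal torus, then
\begin{equation}\label{formula}
 \int_{X\dd G}\sigma=\frac1{|W|}\int_{X\dd T}\ctop(\fg/\ft)\frown\tilde\sigma .
\end{equation}
His proof uses the moment map. Half of the roots cut out a bundle of
flag manifolds over $X\dd G$, and the other half integrate along its
fibres to $|W|$.

Maddock \cite[Ampl.~0.6]{Mad} proved \eqref{formula} for Chow classes
on possibly singular varieties over any field. Using Kirwan's
stratification and an auxiliary smooth variety, he shows that the
ratio of the two integrals depends only on $G$. He then reduces to
simple groups and computes the ratio in type $\mathbf A$. For the
other types he passes to characteristic zero by GIT over $\Z_{(p)}$
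and applies the theorems of Kempf--Ness and Martin. He asks for an
algebraic proof valid for all $G$ \cite[Question~6.1]{Mad}.

Recently Zhang \cite[Thm.~5.2]{Zh} obtained an integration formula for
complete quotients that need not be projective, when $T$ acts freely.
His argument has two steps: a vanishing statement on the boundary,
obtained from an incidence variety over $G/B$, and a degree calculation
on an orbit closure. Both also enter \cite[Prop.~4.7]{Zh}, which
allows finite stabilizers and any characteristic.

\subsection*{The main goal}
Our aim is to derive Maddock's theorem directly from the
Hilbert--Mumford criterion and standard intersection theory. We use no
stratification, no auxiliary GIT problem, no reduction to simple
groups, no change of characteristic and no symplectic geometry. The
general facts that we quote are stated in \S\ref{ss:git} and in the
appendix. No result of \cite{Mad}, \cite{Mar} or \cite{Zh} is assumed.

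\subsection*{New results}
The contribution of this paper is a proof of the following statement.
Lifts are defined in \S\ref{ss:lifts}.

\begin{theorem}[Maddock]\label{main}
Let $k$ be any field, $G$ a connected reductive $k$-group, and
$T\subseteq G$ a maximal torus. Let $X$ be a projective $G$-scheme
with an ample $G$-linearized line bundle such that $X^{ss}_T=X^s_T$.
Then \eqref{formula} holds for every $\sigma\in A_0(X\dd G)_\Q$ and
every lift $\tilde\sigma\in A_*(X\dd T)_\Q$ of $\sigma$.
\end{theorem}

Two results that are steps in the original proof,
\cite[Thms.~0.3 and 0.4]{Mad}, now come out as consequences.

\begin{corollary}\label{ratio}
When $\int_{X\dd G}\sigma\ne0$, the ratio of
$\int_{X\dd T}\ctop(\fg/\ft)\frown\tilde\sigma$ to
$\int_{X\dd G}\sigma$ depends only on $G$. It equals $1$ for a torus,
is multiplicative in direct products, and is unchanged by central
isogenies.
\end{corollary}

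Here is the plan. Factor $\ctop(\fg/\ft)$ as $\Delta^-\Delta$, the
product of the positive roots times the product of the negative roots.
In \S\ref{s:vanishing} we show that each factor kills the classes
supported on $G$-unstable points. This reduces the theorem to the
closure of a single orbit, and so to an integral over a
compactification of $G/T$. Another compactification is
$G/B\times G/B^-$. In \S\ref{s:flags} we construct a class $\theta$
on it that extends $\Delta$ and kills the boundary. In
\S\ref{s:orbit} we work on a variety dominating both, where
\[
 \int\Delta^-\Delta=\int\Delta^-\theta
 =\int\ctop(\cT_{G/B^-})\,\theta=|W| .
\]
In each of the first two equalities, one factor kills the boundary and
the other is changed only along the boundary.

The vanishing in \S\ref{s:vanishing} is not new. It descends from
\cite{ES}, \cite{Br91} and \cite[\S1]{Mad}, and the incidence argument
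and the division into two steps appear in \cite{Zh}. What we put
forward is the calculation in \S\S\ref{s:flags}--\ref{s:orbit}, in
which $\theta$ plays the part of Martin's flag manifold. Our account
of \cite{Zh} rests mainly on its introduction. We have not seen the
details of its orbit calculation, so we cannot compare the two
calculations and claim no priority over that one.

\section*{Notation}

Reductive groups
\begin{itemize}
\item $N_T$ is the normalizer of $T$, and $W$ is the Weyl group of
  $G_{\bar k}$.
\item Over $\bar k$, we fix opposite Borel subgroups $B$ and $B^-$
  with $B\cap B^-=T$, and put $d=\dim G/B$. Lie algebras are written
  $\fg,\ft,\fb,\fb^-$.
\end{itemize}

Group actions and quotients
\begin{itemize}
\item $X$ is always as in Theorem \ref{main}, and $G$ acts on the right.
\item For $H=G$ or $T$, the stable, semi-stable and unstable loci are
  $X^s_H$, $X^{ss}_H$ and $X^{un}_H$.
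\end{itemize}

Chow theory
\begin{itemize}
\item From now on all Chow groups have rational coefficients. We put
  $A^H_*(Y)=A_*([Y/H])$, and $\cT_Y$ is the tangent bundle of a smooth
  variety $Y$.
\item A representation $E$ of $T$ gives a vector bundle
  $[(Y\times E)/T]$ on each quotient $[Y/T]$. We set
  $\Delta=c_d(\fg/\fb)$ and $\Delta^-=c_d(\fg/\fb^-)$, and keep these
  names for their pull-backs. Thus
  \[
   \Delta^-=(-1)^d\Delta,\qquad \ctop(\fg/\ft)=\Delta^-\Delta .
  \]
\end{itemize}

\section{Lifts and the unstable locus}\label{s:vanishing}

In this section we show that the right side of \eqref{formula} is the
same for all lifts of $\sigma$.

\subsection{Geometric invariant theory}\label{ss:git}
A power of the line bundle embeds $X$ equivariantly in the space of
lines of a representation of $G$. Write $\hat x$ for a nonzero vector
over a point $x$. Recall that a semi-stable point is stable if its
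stabilizer is finite and its orbit is closed in the semi-stable locus.

\begin{theorem}[Hilbert, Mumford]\label{git}
Let $H$ be $G$ or $T$.
\begin{enumerate}
\item There is a good quotient $X^{ss}_H\to X\dd H$ with projective
  target. It is geometric on $X^s_H$. The loci and the quotient
  commute with field extension.
\item A point $x\in X(\bar k)$ is $H$-unstable if and only if
  $\lim_{t\to0}\hat x\lambda(t)=0$ for some one-parameter subgroup
  $\lambda$ of $H_{\bar k}$.
\item Over $\bar k$ we have $X^{ss}_G=\bigcap_gX^{ss}_Tg$ and
  $X^s_G=\bigcap_gX^s_Tg$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Thm.~1.10, Prop.~1.14 and \S2.1]{GIT}.
\end{proof}

By (3), our hypothesis implies $X^{ss}_G=X^s_G$, so both quotients are
geometric. We put
\[
 U=X^{ss}_G/T\subseteq X\dd T,\qquad D=X^{ss}_T\setminus X^{ss}_G .
\]
The subset $U$ is open, and its complement is $D/T$.

\subsection{Lifts}\label{ss:lifts}
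As in \cite{Mad}, we identify $A^H_*(X^{ss}_H)$ with $A_*(X\dd H)$ by
push-forward from the quotient stack (Theorem \ref{coarse}), and
likewise for $U$ and $D/T$. In this way $\ctop(\fg/\ft)$ acts on
$A_*(X\dd T)$. Let $f\colon[X^{ss}_G/T]\to[X^{ss}_G/G]$ be the natural
flat map. Its pull-back regards a $G$-invariant cycle as a
$T$-invariant one.

\begin{definition}
A class $\tilde\sigma\in A_{2d}(X\dd T)$ is a \emph{lift} of
$\sigma\in A_0(X\dd G)$ if $\tilde\sigma|_U=f^*\sigma$.
\end{definition}

Extension of the ground field preserves lifts, Chern classes and
degrees. Since $X$ is allowed to be reducible or non-reduced, it also
preserves our hypotheses. \emph{We therefore assume from now on that
$k$ is algebraically closed.}

\begin{remark}\label{descent}
For each character $\chi$ of $T$, a positive power of the associated
line bundle descends to $X\dd T$. Indeed, choose homogeneous
coordinates that are $T$-eigenvectors. A point $x\in X^{ss}_T$ has
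finite stabilizer, so some Laurent monomial of degree zero in the
coordinates not vanishing at $x$ has weight $n\chi$ with $n>0$.
Finitely many of the invariant open sets on which these monomials are
units cover $X^{ss}_T$, and we may take a common $n$. The ratios of
the monomials are then transition functions on $X\dd T$. Hence
$\Delta$ and $\Delta^-$ are products of $\Q$-Cartier divisor classes
on the scheme $X\dd T$, and can be pulled back along any morphism to it.
\end{remark}

\subsection{Vanishing on the unstable locus}

\begin{lemma}\label{fixed}
Let $\Omega\subseteq G/B$ be the complement of the $T$-fixed points
$wB$, $w\in W$. Then $\Delta=0$ in $A^*_T(\Omega)$.
\end{lemma}
\begin{proof}
The tangent weights at $wB$ consist of one root from each opposite
pair, so their product is $\pm\Delta$. Theorem \ref{localization}
gives $\Delta\frown[G/B]=\sum_w\pm[wB]$ in $A^T_*(G/B)$. Restrict to
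$\Omega$ and apply Theorem \ref{duality}.
\end{proof}

\begin{proposition}\label{vanishing}
The classes $\Delta$ and $\Delta^-$ act as zero on $A_*(D/T)$.
\end{proposition}
\begin{proof}
Let $C=\bigcap_{b\in B}X^{un}_Tb$, a closed $B$-invariant subset of
$X^{un}_T$. Consider the closed subset
\[
 I=\{(x,gB)\in D\times G/B: xg\in C\},
\]
on which $T$ acts by $(x,gB)t=(xt,t^{-1}gB)$.

The proper map $I\to D$ is surjective. To see this, let $x\in D$.
Every one-parameter subgroup of $G$ is conjugate to one in any given
closed Weyl chamber of $T$. So Theorem \ref{git}(2) provides $g\in G$
and a one-parameter subgroup $\lambda$ of $T$ such that, as $t\to0$,
the vector $\hat xg\lambda(t)$ tends to $0$ and
$\lambda(t)^{-1}b\lambda(t)$ has a limit for every $b\in B$. Then
\[
 \hat xgb\lambda(t)=\bigl(\hat xg\lambda(t)\bigr)
 \bigl(\lambda(t)^{-1}b\lambda(t)\bigr)\longrightarrow0
\]
for every $b\in B$, and therefore $xg\in C$.

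The other projection maps $I$ into $\Omega$. Indeed, $N_T$ preserves
$X^{ss}_T$, so $xn\notin C$ for $x\in D$ and $n\in N_T$. By Lemma
\ref{fixed}, $\Delta$ acts as zero on $A^T_*(I)$. This group surjects
onto $A^T_*(D)=A_*(D/T)$, and the projection formula finishes the proof.
\end{proof}

Two lifts of $\sigma$ agree on $U$, so their difference comes from
$A_*(D/T)$. Hence the right side of \eqref{formula} depends only on
$\sigma$, and it does so linearly.

\section{Pairs of flags}\label{s:flags}

This section concerns the group alone. Put $F=G/B\times G/B^-$, a
smooth projective variety of dimension $2d$. Since $B\cap B^-=T$ as
schemes and $\dim G/T=2d$, the map
\[
 j\colon G/T\to F,\qquad gT\mapsto(gB,gB^-),
\]
is an open immersion. Let $p\colon G/T\to G/B$ be its first component,
and let $\varepsilon\in A^d(F)$ be the pull-back of
$c_d(\cT_{G/B^-})$ from the second factor. The tangent bundles of the
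two factors are associated with $\fg/\fb$ and $\fg/\fb^-$, so on $G/T$
we have
\begin{equation}\label{tangent}
 \Delta=c_d(p^*\cT_{G/B}),\qquad \Delta^-=j^*\varepsilon .
\end{equation}

\begin{lemma}\label{theta}
There is a class $\theta\in A^d(F)$ such that
\begin{enumerate}
\item $j^*\theta=\Delta$;
\item $\theta\cdot\gamma=0$ for every $\gamma\in A^*(F)$ with
  $j^*\gamma=0$;
\item $\int_F\theta\cdot\varepsilon=|W|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Factor $j$ as
\[
 G/T\xrightarrow{\ s\ }G/B\times G/T\xrightarrow{\ \rho\ }G/B\times G/B^-,
\]
where $s(gT)=(gB,gT)$ and $\rho$ is the projection. The map $s$ is
the graph of $p$, so it is a closed immersion with normal bundle
$p^*\cT_{G/B}$. The map $\rho$ is a Zariski locally trivial bundle
with fibre $B^-/T\cong\A^d$, so $\rho^*$ is bijective by Theorem
\ref{homotopy}. Define $\theta$ by
\[
 \rho^*\theta=s_*1 .
\]

(1) The self-intersection formula and \eqref{tangent} give
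$j^*\theta=s^*s_*1=\Delta$.

(2) The projection formula gives
$\rho^*(\theta\cdot\gamma)=s_*(s^*\rho^*\gamma)=s_*(j^*\gamma)=0$.

(3) A fibre $G/B\times\{gB^-\}$ is the isomorphic image under $\rho$
of $G/B\times\{gT\}$, which meets the graph of $p$ transversally in
one point. So $\theta$ has degree $1$ on each such fibre. It follows
that $\int_F\theta\cdot\varepsilon=\int_{G/B^-}c_d(\cT_{G/B^-})$, and
this is $|W|$ by Theorem \ref{localization}.
\end{proof}

\begin{remark}
For $G=PGL(2)$ we have $F=\PP^1\times\PP^1$, with hyperplane classes
$h_1$ and $h_2$. The complement of $G/T$ is the diagonal, of class
$h_1+h_2$. Here $\theta=h_1-h_2$ and $\varepsilon=2h_2$.
\end{remark}

\section{Integration over an orbit closure}\label{s:orbit}

We now construct one lift of the class of a point and evaluate the
integral on it. Fix a closed point $\bar x\in X\dd G$ and a point
$x\in X^{ss}_G(k)$ above it.

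\subsection{Construction}
Since $x$ is $G$-stable, the orbit map $a\colon G\to X^{ss}_G$,
$g\mapsto xg$, is finite. Taking $T$-invariants preserves finiteness,
so the induced map $q\colon G/T\to U$ is finite as well. Let
$\Gamma\cong G/T$ be the graph of $q$, and let $Z$ be its closure in
$F\times X\dd T$. This is a projective variety of dimension $2d$ with
projections
\[
 F\xleftarrow{\ u\ }Z\xrightarrow{\ v\ }X\dd T .
\]

\begin{lemma}\label{graph}
We have $u^{-1}(G/T)=\Gamma=v^{-1}(U)$, and $v_*[Z]$ is a lift of
$[\bar x]$.
\end{lemma}
\begin{proof}
The graph $\Gamma$ is closed in $G/T\times X\dd T$ because $X\dd T$ is
separated. It is closed in $F\times U$ because $q$ is proper and $F$
is separated. This proves the two equalities. In particular,
$v_*[Z]$ restricts to $q_*[G/T]$ on $U$.

Now apply \eqref{torsor} to $a$ twice. Viewing $G$ as a $G$-torsor
over a point, we find that the $G$-invariant cycle $a_*[G]$ represents
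$[\bar x]$. Viewing $G$ as a $T$-torsor over $G/T$, we find that the
same cycle, regarded as $T$-invariant, represents $q_*[G/T]$. Thus
$f^*[\bar x]=q_*[G/T]$.
\end{proof}

\subsection{Integration}
We pull $\Delta$ and $\Delta^-$ back to $Z$ along $v$ (Remark
\ref{descent}), and $\theta$ and $\varepsilon$ along $u$. These are
commuting operators of degree $d$ on $A_*(Z)$. Since $a$ is
$T$-equivariant, $\Delta$ and $\Delta^-$ restrict on $\Gamma\cong G/T$
to the classes in \eqref{tangent}.

\begin{proposition}\label{degree}
We have $\int_Z\Delta^-\Delta\frown[Z]=|W|$.
\end{proposition}
\begin{proof}
Let $\gamma$ be a $d$-cycle supported on $Z\setminus\Gamma$. By Lemma
\ref{graph}, $v_*\gamma$ is supported on $D/T$ and $u_*\gamma$ is
supported on $F\setminus(G/T)$. The projection formula, Proposition
\ref{vanishing} and Lemma \ref{theta}(2) therefore give
\begin{equation}\label{boundary}
 \int_Z\Delta^-\frown\gamma=0,\qquad \int_Z\theta\frown\gamma=0 .
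\end{equation}

By Lemma \ref{theta}(1) and \eqref{tangent}, the classes
\[
 (\Delta-\theta)\frown[Z]\qquad\text{and}\qquad
 (\Delta^--\varepsilon)\frown[Z]
\]
restrict to zero on $\Gamma$. Each is therefore represented by a
$d$-cycle on $Z\setminus\Gamma$. Substituting the first into the first
equation of \eqref{boundary}, and the second into the second, we get
\[
 \int_Z\Delta^-\Delta\frown[Z]
 =\int_Z\Delta^-\theta\frown[Z]
 =\int_Z\varepsilon\,\theta\frown[Z].
\]
As $u$ is birational, the last integral equals
$\int_F\theta\cdot\varepsilon$, which is $|W|$ by Lemma \ref{theta}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{s:vanishing}, we may assume $k=\bar k$, and both sides of
\eqref{formula} are linear functions of $\sigma$ alone. It is then
enough to treat $\sigma=[\bar x]$ with the lift $v_*[Z]$ of Lemma
\ref{graph}. The left side is $1$. By the projection formula and
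Proposition \ref{degree}, so is the right side.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
The ratio is $|W|$, and the order of the Weyl group has the stated
properties.
\end{proof}

\section*{Appendix: Standard facts on Chow groups}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use the formalism of \cite{Ful} and its equivariant version
\cite{EG}, including the projection and self-intersection formulas and
the exact sequence $A_*(Y')\to A_*(Y)\to A_*(Y\setminus Y')\to0$ for a
closed subset $Y'\subseteq Y$. Push-forward along a proper surjection
is surjective on rational Chow groups, because each subvariety of the
target is the image of a subvariety of the same dimension. Applied to
the mixed spaces that define $A^T_*$, this gives the same statement
equivariantly.

\subsection*{Quotients}

\begin{theorem}[Edidin--Graham]\label{coarse}
Let $H$ be $G$ or $T$, let $Y\subseteq X^s_H$ be an invariant open or
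closed subset, and let $Y/H$ be its image in $X\dd H$. Push-forward
along $\phi\colon[Y/H]\to Y/H$ is an isomorphism
$\phi_*\colon A^H_*(Y)\to A_*(Y/H)$, compatible with proper
push-forward. In particular, if $P\to S$ is an $H$-torsor over a
variety and $a\colon P\to Y$ is a finite equivariant map inducing
$\bar a\colon S\to Y/H$, then
\begin{equation}\label{torsor}
 \phi_*\bigl(a_*[P]\bigr)=\bar a_*[S].
\end{equation}
\end{theorem}
\begin{proof}
See \cite[\S4]{EG}, where the stabilizers are not assumed to be reduced.
\end{proof}

For example, over $\bar k$ an orbit whose stabilizer has length $m$
has degree $1/m$. The classes $a_*[P]$ span $A^H_*(Y)$, since $Y$ has
a finite equivariant cover by a torsor \cite[\S4]{EG}. So
\eqref{torsor} shows that $\phi_*$, like push-forward of schemes,
commutes with open restriction and field extension and satisfies the
projection formula for line bundles.

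\subsection*{Smooth varieties}

\begin{theorem}[Poincar\'e duality]\label{duality}
If $Y$ is a smooth $T$-variety, then $c\mapsto c\frown[Y]$ is a
bijection from the operational ring $A^*_T(Y)$ to $A^T_*(Y)$. The same
holds without a group action.
\end{theorem}
\begin{proof}
See \cite[Prop.~4]{EG} and \cite[\S17.4]{Ful}.
\end{proof}

Thus a class on a smooth variety acts on the Chow groups of any scheme
mapping to it. These operators commute with one another and with Chern
classes \cite[Chs.~8 and 17]{Ful}.

\begin{theorem}[Localization]\label{localization}
Let $T$ act with finitely many fixed points on a smooth projective
variety $Y$ over $\bar k$. Then $A^T_*(Y)$ is a free module over the
polynomial ring $A^*(BT)$, and after passing to the fraction field,
\[
 [Y]=\sum_{y\in Y^T}\frac{[y]}{\ctop(\cT_{Y,y})}.
\]
Moreover, $\int_Y\ctop(\cT_Y)$ is the number of fixed points.
\end{theorem}
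\begin{proof}
See \cite[\S3.2]{Br97} for freeness and \cite[Thms.~2 and 3]{EGloc}
for the two formulas.
\end{proof}

\begin{theorem}[Homotopy invariance]\label{homotopy}
If $\rho\colon Y'\to Y$ is a Zariski locally trivial bundle of smooth
varieties whose fibre is an affine space, then
$\rho^*\colon A^*(Y)\to A^*(Y')$ is an isomorphism.
\end{theorem}
\begin{proof}
See \cite[Thm.~52.13]{EKM}.
\end{proof}

\end{document}
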